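\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cv}{\rightsquigarrow}

\title{Stochastic Homogenization of the Hamilton--Jacobi Equation on Manifolds: Classification of the Acting Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

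\begin{document}
\maketitle

\begin{abstract}
Let an infinite group $G$ act properly and cocompactly by isometries on a Riemannian manifold $M$. We consider first order Hamilton--Jacobi equations on $M$ whose Hamiltonian is continuous, coercive, and stationary ergodic with respect to $G$, and we determine the groups for which they homogenize. All quasiconvex Hamiltonians homogenize if and only if $G$ is virtually nilpotent. The limit equation is then posed on the Carnot group which is the asymptotic cone of $G$. All Hamiltonians, with no convexity assumption, homogenize if and only if $G$ is virtually cyclic. The counterexamples exist on every manifold carrying such an action. For groups that are not virtually nilpotent they are smooth and quadratic in the momentum.
\end{abstract}

\section{Introduction}

Lions, Papanicolaou and Varadhan~\cite{LPV} showed that a periodic Hamilton--Jacobi equation on $\R^n$ behaves at large scales like an equation with constant coefficients. The same happens on abelian covers~\cite{CIS} and nilpotent covers~\cite{So} of closed manifolds, where the limit equation lives on the asymptotic cone of the deck group. Pozza and Sorrentino~\cite{PS} recently replaced periodicity by stationarity. They proved almost sure homogenization when the group is \emph{abelian} and the Hamiltonian is \emph{of class $C^2$, strictly convex and superlinear}.

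This article finds how far the hypotheses on the group and on convexity can be relaxed. Let an infinite group $G$ act properly and cocompactly by isometries on a Riemannian manifold $(M,d)$. Let $H:T^*M\times\Omega\to\R$ be continuous, coercive, and stationary for an ergodic action of $G$ on a probability space $\Omega$. On the rescaled manifold $(M,\e d)$ we study
\begin{equation}\label{HJe}\tag{HJ$_\e$}
\partial_tu_\e+H\Big(x,\frac{\dd_xu_\e}{\e},\omega\Big)=0\quad\text{in }M\times(0,\infty),\qquad u_\e(\cdot,0)=u_0^\e .
\end{equation}
The precise statement of the following result is in Section~\ref{s:main}.

\medskip
\noindent\textbf{Outline of the Main Theorem.} \emph{Problem \eqref{HJe} homogenizes almost surely}
\begin{itemize}
\item \emph{for every quasiconvex $H$ if and only if $G$ is virtually nilpotent;}
\item \emph{for every $H$ if and only if $G$ is virtually cyclic.}
\end{itemize}
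\emph{The limit solves $\partial_tv+\Hb(\nabla v)=0$ on the asymptotic cone of $G$, where $\nabla$ is the horizontal differential.}

\medskip
Some comments are in order.
\begin{itemize}
\item The positive part contains the theorem of~\cite{PS} for infinite groups. It needs neither smoothness, nor superlinearity, nor a free action. The exceptional null set does not depend on the initial data.
\item The negative part does not depend on a choice of limit space. For the zero datum, the real numbers $u_\e(z,1)$ at a fixed point $z$ almost surely fail to converge.
\item In the first equivalence ``quasiconvex'' can be replaced by ``smooth, strictly convex and superlinear''.
\item Whether convexity can be dropped is decided by the group and not by the dimension of $M$. For instance, it can be dropped on every cylinder $\R\times Y$ with $Y$ closed.
\end{itemize}

\subsection{Comparison with previous literature}

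On $\R^n$, convex equations were homogenized by Souganidis~\cite{Sou} and by Rezakhanlou and Tarver~\cite{RT}. Quasiconvex equations were treated by Davini and Siconolfi~\cite{DS} for $n=1$, and by Armstrong and Souganidis~\cite{AS} for all $n$ under a condition later removed by Gao~\cite{G2}.

For nilpotent groups, the limit shapes of random metrics were found by Benjamini and Tessera~\cite{BT} and by Cantrell and Furman~\cite{CF}; see also~\cite{AG,CL}. Dirr, Dragoni, Mannucci and Marchi~\cite{DDMM} homogenized equations posed on a Carnot group itself, with Hamiltonians that are convex and of power growth in the horizontal gradient. Our treatment of the quasiconvex case builds on these works. We use the intrinsic semidistances as in~\cite{FS,DS,AS}. As in~\cite{CF,DDMM}, we apply the subadditive ergodic theorem along horizontal lines only.

Without convexity, homogenization on $M=\R$ is due to Armstrong, Tran and Yu~\cite{ATY} for separated Hamiltonians and to Gao~\cite{G1} in general. For viscous equations on $\R$, see~\cite{KY,J} and the references there. We know of no earlier result for general Hamiltonians on a cylinder of dimension at least two. Our proof uses only the maximum principle and Birkhoff's theorem. Slopes of stationary solutions are also central in~\cite{KY}, and invariant measures on pairs (environment, function) appear in~\cite{CS}.

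Ziliotto~\cite{Z} found the first nonconvex counterexample, on $\R^2$, and Feldman and Souganidis~\cite{FeS} extended it to strict saddles on $\R^n$. Section~\ref{s:cex2} adapts Ziliotto's mechanism of long competing corridors to an arbitrary manifold. The convex counterexample of Section~\ref{s:cex1} appears to be new. It rests on Gromov's theorem on groups of polynomial growth~\cite{Gr}.

\subsection{Organization of the article}

Section~\ref{s:setting} contains the hypotheses and the Main Theorem, and Section~\ref{s:geom} describes the asymptotic cone. In Section~\ref{s:eff} we construct the effective Hamiltonian from a separation property, which we verify in the two positive cases. Section~\ref{s:proof} deduces convergence and gives the counterexamples. The appendices contain examples and the comparison results used throughout.

\section{Setting and Main Result}\label{s:setting}

\subsection{Probability Space}

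Let $G$ be an infinite countable group and $(\Omega,\mathcal F,\Pb)$ a probability space. We are given measure preserving maps $\tau_g:\Omega\to\Omega$ with $\tau_e=\mathrm{id}$ and $\tau_{gh}=\tau_h\circ\tau_g$. One should think of $\tau_g\omega$ as the environment seen from $g$. The action is assumed to be \emph{ergodic}: invariant events have probability $0$ or $1$.

\subsection{The Ambient Space}

Let $M$ be a connected complete Riemannian manifold without boundary, with distance $d$, open balls $B(x,r)$ and a base point $z$. The group $G$ acts on $M$ by isometries. We assume that $M/G$ is compact and that the action is \emph{proper}: for compact $K$, only finitely many $g$ satisfy $gK\cap K\neq\emptyset$. By the \v Svarc--Milnor lemma, every subgroup $N$ of finite index is finitely generated, and $g\mapsto gz$ is a quasi-isometry from $N$ to $M$.

For such a subgroup we fix a smooth, compactly supported $\chi\ge0$ with $\sum_{g\in N}\chi(g^{-1}x)=1$. To a homomorphism $p:N\to\R$ we associate the smooth function $F_p(x)=\sum_{g\in N}\chi(g^{-1}x)\,p(g)$. It is linear in $p$. For any norm on $\mathrm{Hom}(N,\R)$ there is a constant $C_1$ with
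\begin{equation}\label{Fp}
F_p(gx)=F_p(x)+p(g)\quad(g\in N),\qquad |\dd F_p|\le C_1|p|.
\end{equation}

\subsection{The Hamiltonian and the Main Theorem}\label{s:main}

We assume that $H:T^*M\times\Omega\to\R$ has the following properties.
\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item $H$ is continuous in $(x,p)$ and measurable in $\omega$.
\item $\vartheta(|p|)\le H(x,p,\omega)\le\Theta(|p|)$, where $\vartheta,\Theta:[0,\infty)\to\R$ are nondecreasing and $\vartheta(r)\to\infty$ as $r\to\infty$.
\item For each $R$ there is a continuous modulus $\sigma_R$ with $|H(x,p,\omega)-H(x,q,\omega)|\le\sigma_R(|p-q|)$ whenever $|p|,|q|\le R$.
\item $H(x,p,\tau_g\omega)=H(gx,\,p\circ(\dd g_x)^{-1},\omega)$ for all $g\in G$.
\end{enumerate}
We call $H$ \emph{quasiconvex} if all the sets $\{p:H(x,p,\omega)\le\lambda\}$ are convex. If $H$ is convex in $p$, then (H3) follows from (H2), so the Hamiltonians of~\cite{PS} are included.

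Solutions are understood in the viscosity sense. For a uniformly continuous datum, \eqref{HJe} has a unique uniformly continuous solution. Indeed, the substitution $u_\e(x,t)=\e U(x,t/\e)$ reduces the problem to $\e=1$, which is covered by Proposition~\ref{wp}.

When $G$ is virtually nilpotent, we fix a torsion-free nilpotent normal subgroup $N$ of finite index. The group $G/N$ acts on $V^*=\mathrm{Hom}(N,\R)$ by $p^g(h)=p(ghg^{-1})$. The cone $G_\infty$, the horizontal differential $\nabla$ and the convergence of functions are defined in Section~\ref{s:geom}.

\begin{main}
\textbf{\textup{I.}} Let $H$ satisfy \textup{(H1)--(H4)}, and assume that
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $G$ is virtually nilpotent and $H$ is quasiconvex, or
\item $G$ is virtually cyclic.
\end{enumerate}
Then for almost every $\omega$ there is a continuous coercive $\Hb_\omega:V^*\to\R$ with the following property. Whenever the data $u_0^\e$ share a modulus of continuity with respect to the distances $\e d$ and converge to $v_0:G_\infty\to\R$, the solutions of \eqref{HJe} converge locally uniformly to the unique uniformly continuous solution of
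\begin{equation}\label{HJ}\tag{$\overline{\mathrm{HJ}}$}
\partial_tv+\Hb_\omega(\nabla v)=0\quad\text{in }G_\infty\times(0,\infty),\qquad v(\cdot,0)=v_0 .
\end{equation}
The functions $\Hb_\omega$ form a single orbit of the finite group $G/N$. They do not depend on $\omega$ if $G$ is nilpotent or if $N$ acts ergodically. They are convex if $H$ is convex, quasiconvex if $H$ is quasiconvex, and superlinear if $\vartheta$ is superlinear.

\smallskip
\textbf{\textup{II.}} If $G$ is not virtually cyclic, there are an ergodic action of $G$ and a Hamiltonian on $M$ satisfying \textup{(H1)--(H4)} such that, for $u_0^\e=0$,
\[
\liminf_{\e\to0}u_\e(z,1)<\limsup_{\e\to0}u_\e(z,1)\qquad\text{almost surely.}
\]
If $G$ is not virtually nilpotent, one can take $H=\frac12|p-\dd_xf(x,\omega)|^2$, where $f$ is stationary, smooth in $x$ and uniformly Lipschitz.
\end{main}

The dependence of $\Hb_\omega$ on $\omega$ cannot be removed in general; see Appendix~\ref{s:ex}. We leave out finite groups, since they lead to the classical ergodic problem on a closed manifold.

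\begin{rem}\label{canon}
Let $\Hc$ be the set of continuous functions on $T^*M$ obeying the bounds in (H2) and (H3). It is a Polish space for locally uniform convergence, and the right-hand side of (H4) defines homeomorphisms $\tau_g$ of $\Hc$. The law of $H(\cdot,\cdot,\omega)$ is invariant and ergodic. We therefore take $\Omega=\Hc$, with the completed Borel $\sigma$-algebra, and write $H$ in place of $\omega$.
\end{rem}

A \emph{$\lambda$-subsolution} is a continuous subsolution of $H(x,\dd w)=\lambda$, and similarly for supersolutions. By (H2), $\lambda$-subsolutions are locally $K_\lambda$-Lipschitz, where $K_\lambda=1+\inf\{r\ge0:\vartheta(r)>\lambda\}$. If $w$ is a sub- or supersolution for $H$, then $w\circ g$ is one for $\tau_gH$. We use without comment the stability of both notions under locally uniform convergence of $(H,w)$.

\section{Asymptotic Geometry}\label{s:geom}

In this section and the next, $G$ is virtually nilpotent. The facts recalled here go back to Mal'cev, Guivarc'h~\cite{Gu} and Pansu~\cite{P1}. See~\cite{Br} and~\cite[Section~2]{CF} for expositions.

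\subsection{The Asymptotic Cone}

The group $N$ is a cocompact lattice in a simply connected nilpotent Lie group, which we identify with its Lie algebra $\mathfrak n$ through the exponential map. Choose a splitting $\mathfrak n=V_1\oplus\dots\oplus V_l$ such that the spaces $V_i\oplus\dots\oplus V_l$ form the lower central series. Let $\delta_\e$ be the linear map equal to multiplication by $\e^i$ on $V_i$. The limit
\begin{equation}\label{star}
\xi*\zeta=\lim_{\e\to0}\delta_\e\big(\delta_{1/\e}\xi\cdot\delta_{1/\e}\zeta\big)
\end{equation}
is locally uniform, and $G_\infty=(\mathfrak n,*)$ is a Carnot group.

Put $V=V_1$. The projection $\pi:\mathfrak n\to V$ is a homomorphism for both products, and $\pi(N)$ is a lattice in $V$. Composition with $\pi$ identifies the dual of $V$ with $\mathrm{Hom}(N,\R)$. We have $\dim V=1$ exactly when $N\simeq\Z$, that is, when $G$ is virtually cyclic.

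A Euclidean norm on $V$ defines the Carnot--Carath\'eodory distance $d_\infty$ on $G_\infty$. It is left invariant and proper, and it induces the usual topology. Writing $\|\xi\|=d_\infty(0,\xi)$, we have $\|\delta_\e\xi\|=\e\|\xi\|$, and $\|h\|=|h|$ for $h\in V$. Guivarc'h's estimate states that, for some $C_0\ge1$,
\begin{equation}\label{guiv}
C_0^{-1}\|g\|-C_0\le d(z,gz)\le C_0\|g\|+C_0\qquad(g\in N).
\end{equation}
For smooth $\varphi$, the \emph{horizontal differential} $\nabla\varphi(\xi)\in V^*$ is the map $h\mapsto\frac{d}{ds}\varphi(\xi*sh)|_{s=0}$. It satisfies $\varphi(\xi*\zeta)=\varphi(\xi)+\nabla\varphi(\xi)(\pi\zeta)+o(\|\zeta\|)$. Viscosity solutions of \eqref{HJ} are defined with smooth test functions.

We also need Pansu's differentiability theorem for curves~\cite{P2}. If $\gamma$ is a Lipschitz curve in $(G_\infty,d_\infty)$, then for almost every $s$
\begin{equation}\label{pansu}
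d_\infty\big(\gamma(s+t),\,\gamma(s)*t(\pi\gamma)'(s)\big)=o(t)\qquad\text{as }t\to0^+.
\end{equation}

\subsection{Convergence of Functions}

Being torsion-free, $N$ acts freely. For $x\in M$ choose $[x]\in N$ minimizing $d(x,[x]z)$, so that $[gz]=g$. Given a sequence $\e_k\to0$, we write $x_k\cv\xi$ if $\delta_{\e_k}[x_k]\to\xi$.

\begin{defin}
For $f_k:M\to\R$ and $f:G_\infty\to\R$, we write $f_k\cv f$ if $f_k(x_k)\to f(\xi)$ whenever $x_k\cv\xi$. A family $f_\e$ \emph{converges locally uniformly} to $f$ if $f_{\e_k}\cv f$ for every sequence $\e_k\to0$. The same terminology is used on $M\times M$ and on $M\times[0,\infty)$.
\end{defin}

\begin{lem}\label{cone}
Let $\e_k\to0$.
\begin{enumerate}
\item Every $\xi\in G_\infty$ is the limit of some sequence $x_k$. If $\e_kd(z,x_k)$ is bounded, a subsequence of $x_k$ converges.
\item If $x_k\cv\xi$ and $y_k\cv\zeta$, all limit points of $\e_kd(x_k,y_k)$ lie between $C_0^{-1}d_\infty(\xi,\zeta)$ and $C_0d_\infty(\xi,\zeta)$.
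\item If the $f_k$ are $K$-Lipschitz for $\e_kd$ and $f_k(z)$ is bounded, a subsequence converges to a $C_0K$-Lipschitz function. The same holds on the product spaces.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\delta_{1/\e_k}\xi=g_k\cdot c_k$ with $g_k\in N$ and $c_k$ bounded. Then $g_kz\cv\xi$ by \eqref{star}. The second claim in (i) follows from \eqref{guiv}. In (ii), \eqref{star} gives $\delta_{\e_k}([x_k]^{-1}[y_k])\to\xi^{-1}*\zeta$, and we apply \eqref{guiv}. Item (iii) follows from (i) and (ii) by a diagonal extraction over a countable dense subset of $G_\infty$.
\end{proof}

For continuous $f$, the relation $f_k\cv f$ means that $f_k(x)-f(\delta_{\e_k}[x])\to0$ uniformly on $B(z,R/\e_k)$ for every $R$. For equicontinuous families it suffices, by (ii), to test one sequence $x_k$ for each $\xi$. So for abelian $G$ we recover the notions of~\cite{PS}. Note also that $\e F_p$ converges to $p\circ\pi$.

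\section{The Effective Hamiltonian}\label{s:eff}

Throughout this section $\Pb$ is a probability measure on $\Hc$ which is \emph{invariant and ergodic under $N$}. For $\lambda<\mu$, the symbol $\eta$ denotes the constant $\eta(\lambda,\mu)\in(0,1]$ of Lemma~\ref{static}.

\subsection{Subslopes and Superslopes}

No Lagrangian is available in our setting. Instead, we record the slopes that sub- and supersolutions of the stationary equation can have at large scales.

\begin{defin}
A covector $p\in V^*$ is a \emph{$\lambda$-subslope} of $H\in\Hc$ if there are $\e_k\to0$, $r>0$, points $y_k\cv\xi$ and equi-Lipschitz functions $w_k:M\to\R$ such that $w_k$ is a $\lambda$-subsolution in $B(y_k,r/\e_k)$, $\e_kw_k\cv w$, and
\begin{equation}\label{touch}
w(\xi*\zeta)\le w(\xi)+p(\pi\zeta)+o(\|\zeta\|)\qquad\text{as }\zeta\to0 .
\end{equation}
We call $(\e_k,y_k,w_k)$ a \emph{witness}. A \emph{$\lambda$-superslope} is defined with supersolutions and the reverse inequality.

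A nonempty set $\Omega_0\subset\Hc$ is \emph{separated} if $\mu\le\lambda$ whenever a $\lambda$-subslope of some $H\in\Omega_0$ is also a $\mu$-superslope of some $H'\in\Omega_0$.
\end{defin}

At a common scale and location, separation is a consequence of the maximum principle. The difficulty lies in comparing different scales.

\begin{lem}\label{same}
Let $p$ be a $\lambda$-subslope and a $\mu$-superslope of the same $H$, with witnesses $(\e_k,y_k,w_k)$ and $(\e_k,y_k,w_k')$. Then $\mu\le\lambda$.
\end{lem}

\begin{proof}
Suppose $\lambda<\mu$, and let $\rho>0$ be small. By Lemma~\ref{static}, the maximum of $w_k-w'_k-\eta d(y_k,\cdot)$ over $\overline B(y_k,\rho/\e_k)$ is attained at distance $\rho/\e_k$ from $y_k$. By Lemma~\ref{cone}, in the limit we find $\xi'$ with $d_\infty(\xi,\xi')\le C_0\rho$ and
\[
(w-w')(\xi')-(w-w')(\xi)\ge\eta\rho .
\]
But the left-hand side is at most $o(\rho)$, by \eqref{touch} and its counterpart for $w'$.
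\end{proof}

The \emph{effective Hamiltonian} of a separated set $\Omega_0$ is
\begin{equation}\label{defH}
\Hb(p)=\inf\{\lambda:\ p\text{ is a $\lambda$-subslope of some }H\in\Omega_0\}.
\end{equation}
For $H\in\Omega_0$, every $\lambda$-subslope satisfies $\Hb(p)\le\lambda$, and every $\mu$-superslope satisfies $\Hb(p)\ge\mu$.

\begin{lem}\label{Hcont}
$\Hb$ is continuous, and $\vartheta\big(|p|/(2C_0)\big)\le\Hb(p)\le\Theta(C_1|p|)$.
\end{lem}

\begin{proof}
The witness $w_k=F_p$ gives the upper bound. Put $a=|p|/(2C_0)$, and suppose that $p$ is a $\lambda$-subslope with $\lambda<\vartheta(a)$. All superdifferentials of $w_k$ in its ball then have norm less than $a$. Hence $a>0$, and $w$ is $C_0a$-Lipschitz near $\xi$. Now \eqref{touch} gives $|p|\le C_0a=|p|/2$, a contradiction.

For $p$ in a bounded set, only levels $\lambda$ below a fixed $\lambda_0$ matter in \eqref{defH}. If $C_1|q|\le1$, adding $F_q$ to a witness for $(p,\lambda)$ gives a witness for $\big(p+q,\,\lambda+\sigma_{K_{\lambda_0}+1}(C_1|q|)\big)$. This proves continuity.
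\end{proof}

\subsection{Quasiconvex Hamiltonians}

\begin{theo}\label{sepQC}
If $\Pb$-almost every $H$ is quasiconvex, there is a separated set of full measure, and its effective Hamiltonian is quasiconvex.
\end{theo}

In this subsection all Hamiltonians are quasiconvex. A locally Lipschitz $w$ is then a $\lambda$-subsolution if and only if $H(x,\dd w)\le\lambda$ almost everywhere, because superdifferentials lie in Clarke's generalized gradient; see~\cite{FS}. Two consequences will be used. First, a locally Lipschitz function which agrees at each point with one of two $\lambda$-subsolutions is a $\lambda$-subsolution. Second, finite-valued infima of $\lambda$-subsolutions are $\lambda$-subsolutions, as are suprema.

Let $\Sc_\lambda$ be the set of $\lambda$-subsolutions on all of $M$, and let $c(H)=\min\{\lambda:\Sc_\lambda\ne\emptyset\}$. For $\lambda\ge c(H)$ put
\[
m_\lambda(x,y)=m_\lambda(x,y;H)=\max\{w(y)-w(x):w\in\Sc_\lambda\}.
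\]
By the Arzel\`a--Ascoli theorem these extrema are attained and are semicontinuous in $H$, hence measurable. The function $c(H)$ is invariant, so it almost surely equals a constant $c$. The function $m_\lambda$ vanishes on the diagonal and satisfies the triangle inequality. Moreover,
\[
|m_\lambda|\le K_\lambda d,\qquad m_\lambda(gx,gy;H)=m_\lambda(x,y;\tau_gH),
\]
and both $m_\lambda(x,\cdot)$ and $-m_\lambda(\cdot,y)$ belong to $\Sc_\lambda$.

Although $m_\lambda$ may be negative, above the level $c(H)$ it is determined locally.

\begin{lem}\label{local}
Let $c(H)<\lambda<\mu$, $A=5K_\mu/\eta$ and $x\neq y$.
\begin{enumerate}
\item There is a chain $x=x^0,\dots,x^n=y$ with $d(x^{i-1},x^i)\le1$, $n\le A\,d(x,y)+1$ and $m_\mu(x,y)=\sum_im_\mu(x^{i-1},x^i)$.
\item Every $\lambda$-subsolution $w$ in $B(x,A\,d(x,y))$ satisfies $w(y)-w(x)\le m_\mu(x,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
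By Lemma~\ref{static}, $m_\lambda(x,\cdot)+\eta d(x,\cdot)\in\Sc_\mu$. Hence $m_\mu\ge m_\lambda+\eta d$.

(i) Suppose $d(x,y)>1$, and let $S$ be the unit sphere around $x$. The function
\[
w'=\min_{x'\in S}\{m_\mu(x,x')+m_\mu(x',\cdot)\}
\]
lies in $\Sc_\mu$ and equals $m_\mu(x,\cdot)$ on $S$. So the function equal to $m_\mu(x,\cdot)$ in $B(x,1)$ and to $w'$ elsewhere lies in $\Sc_\mu$. It follows that $w'(y)\le m_\mu(x,y)$. Thus some $x^1\in S$ satisfies $m_\mu(x,y)=m_\mu(x,x^1)+m_\mu(x^1,y)$.

We repeat this step as long as $d(x^i,y)>1$. After $i$ steps, the triangle inequality for $m_\lambda$ gives $m_\mu(x,y)\ge m_\lambda(x,y)+i\eta$. Hence $i\le2K_\mu d(x,y)/\eta$.

(ii) Assume $w(x)=0$. Put $m=m_\lambda(x,\cdot)$, $a=2K_\lambda d(x,y)$ and
\[
\widehat w=\max\big\{\min\{w,\,m+a\},\ m-a+\eta d(x,\cdot)\big\}.
\]
This is a $\mu$-subsolution in the ball. It equals the last entry wherever $d(x,\cdot)\ge2a/\eta$, and $2a/\eta<A\,d(x,y)$. So $\widehat w$ extends to an element of $\Sc_\mu$. We have $\widehat w(x)=0$. Also $\widehat w(y)\ge w(y)$, because $w(y)\le K_\lambda d(x,y)\le m(y)+a$.
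\end{proof}

The next lemma is the usual device for moving the base point; compare~\cite[Appendix~C]{PS}.

\begin{lem}\label{visit}
Let $E_j$ be events with $\Pb(E_j)\to1$. For almost every $H$ and all $r,R>0$, there is $j$ with the following property. For all small $\e$, every ball $B(y,r/\e)$ with $d(z,y)\le R/\e$ contains a point $gz$ with $g\in N$ and $\tau_gH\in E_j$.
\end{lem}

\begin{proof}
Let $N_n$ be the word ball of radius $n$ in $N$. Its cardinality is comparable to a fixed power of $n$~\cite{Gu}. By the pointwise ergodic theorem for balls in groups of polynomial growth~\cite{Te}, the proportion of $g\in N_n$ with $\tau_gH\in E_j$ tends to $\Pb(E_j)$, almost surely and for all $j$.

For small $\e$, the set $\{g\in N:gz\in B(y,r/\e)\}$ contains a translate of $N_{\lfloor a/\e\rfloor}$ and lies in $N_{\lfloor a'/\e\rfloor}$, where $a,a'>0$ depend only on $r$ and $R$. It therefore fills a proportion at least $\alpha(r,R)>0$ of the larger ball. Any $j$ with $\Pb(E_j)>1-\alpha$ works.
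\end{proof}

\begin{prop}\label{lines}
There are numbers $\ell_\mu(g)$, for $g\in N$ and rational $\mu>c$, and a set $\Omega_0$ of full measure, such that every $H\in\Omega_0$ has the following properties.
\begin{enumerate}
\item $c(H)=c$, and $H$ has no $\lambda$-subslope with $\lambda<c$.
\item If $\e_km_\mu\cv D$, then $D(\xi,\xi*t\pi g)=t\,\ell_\mu(g)$ for all $\xi\in G_\infty$, $t>0$ and $g\in N$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) It suffices to treat each rational $\lambda<c$. Let $E_j$ be the event that $B(z,j)$ carries no $\lambda$-subsolution. By compactness, $\Pb(E_j)\to1$. By Lemma~\ref{visit}, the ball $B(y_k,r/\e_k)$ of a witness would, for large $k$, contain a ball $B(gz,j)$ carrying no $\lambda$-subsolution. This is impossible.

(ii) Fix $\mu$ and $g$. By Kingman's subadditive ergodic theorem, $m_\mu(z,g^nz)/n$ converges almost surely. For $h\in N$, both $\delta_{1/n}(g^n)$ and $\delta_{1/n}(hg^n)$ tend to $\pi g$, so $d(hg^nz,g^nz)=o(n)$. The limit is therefore invariant under $N$, and it equals a constant $\ell_\mu(g)$. By Egorov's theorem the convergence is uniform on events $E_j$ with $\Pb(E_j)\to1$. Let $H$ satisfy the conclusion of Lemma~\ref{visit} for these events.

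Take $y_k\cv\xi$ and $r>0$. For some $j$ and all large $k$ there is $g_k\in N$ with $d(g_kz,y_k)<r/\e_k$ and $\tau_{g_k}H\in E_j$. Along a subsequence $g_kz\cv\xi'$, where $d_\infty(\xi,\xi')\le C_0r$. With $n_k=\lfloor t/\e_k\rfloor$, \eqref{star} gives $g_kg^{n_k}z\cv\xi'*t\pi g$. Thus
\[
D(\xi',\xi'*t\pi g)=\lim_k\e_km_\mu(z,g^{n_k}z;\tau_{g_k}H)=t\,\ell_\mu(g).
\]
Since $D$ is continuous, we may let $r\to0$.
\end{proof}

For rational $\mu>c$ we define the deterministic convex set
\[
P_\mu=\{p\in V^*:\ p(\pi g)\le\ell_\mu(g)\text{ for all }g\in N\}.
\]

\begin{prop}\label{dual}
Let $H\in\Omega_0$ and let $\mu>c$ be rational.
\begin{enumerate}
\item Every $\lambda$-subslope of $H$ with $\lambda<\mu$ belongs to $P_\mu$.
\item Let $p\in P_\mu$, $\e_k\to0$ and $y_k\cv\xi$. Then a subsequence of $(\e_k,y_k,-m_\mu(\cdot,y_k))$ witnesses that $p$ is a $\mu$-subslope of $H$.
\end{enumerate}
\end{prop}

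\begin{proof}
In both parts we pass to a subsequence along which $\e_km_\mu\cv D$.

(i) Increasing $\lambda$, we may assume $\lambda>c$. Let $(\e_k,y_k,w_k)$ be a witness for $p$. Take $g\in N$ and $x_k\cv\xi_t:=\xi*(-t\pi g)$. For small $t>0$ and large $k$ we have $B(x_k,A\,d(x_k,y_k))\subset B(y_k,r/\e_k)$. By \eqref{touch}, Lemma~\ref{local}(ii) and Proposition~\ref{lines},
\[
t\,p(\pi g)-o(t)\le w(\xi)-w(\xi_t)\le D(\xi_t,\xi)=t\,\ell_\mu(g).
\]

(ii) The rescaled functions converge to $-D(\cdot,\xi)$, which vanishes at $\xi$. So it suffices to show that
\begin{equation}\label{lower}
D(\zeta,\xi)\ge p(\pi\xi-\pi\zeta)\qquad\text{for all }\zeta\neq\xi .
\end{equation}
The vectors $t\pi g$ are dense in $V$. Hence Proposition~\ref{lines} gives $D(\zeta',\zeta'*h)\ge p(h)$ for all $\zeta'\in G_\infty$ and $h\in V$.

Take $x_k\cv\zeta$, and let $(x_k^i)_i$ be the chain from $x_k$ to $y_k$ given by Lemma~\ref{local}(i) for a fixed $\lambda\in(c,\mu)$. It has $O(1/\e_k)$ steps, and we continue it by repeating $y_k$. The triangle inequality forces
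\[
m_\mu(x_k,x_k^{i'})=m_\mu(x_k,x_k^i)+m_\mu(x_k^i,x_k^{i'})\qquad(i\le i').
\]
After a further extraction, $x_k^{\lfloor s/\e_k\rfloor}\cv\gamma(s)$ for all rational $s\ge0$. By Lemma~\ref{cone}, $\gamma$ extends to a Lipschitz curve with $\gamma(0)=\zeta$ and $\gamma(s)=\xi$ for large $s$. The Lipschitz function $f(s)=D(\zeta,\gamma(s))$ satisfies $f(s+t)-f(s)=D(\gamma(s),\gamma(s+t))$ for $t\ge0$. By \eqref{pansu}, $f'\ge p((\pi\gamma)')$ almost everywhere. Integration gives \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sepQC}]
Let $p$ be a $\lambda$-subslope of $H\in\Omega_0$ and a $\mu'$-superslope of $H'\in\Omega_0$. Then $\lambda\ge c$, and $p\in P_\mu$ for every rational $\mu>\lambda$. Apply Proposition~\ref{dual}(ii) to $H'$, with the scales and centers of the superslope witness. Lemma~\ref{same} gives $\mu'\le\mu$, hence $\mu'\le\lambda$. So $\Omega_0$ is separated.

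By the same two propositions, $\{\Hb\le\lambda\}$ is empty for $\lambda<c$ and equals $\bigcap_{\mu>\lambda}P_\mu$ for $\lambda\ge c$. In both cases it is convex.
\end{proof}

\subsection{Virtually Cyclic Groups}

\begin{theo}\label{sepZ}
If $N\simeq\Z$, there is a separated set of full measure.
\end{theo}

Let $g$ generate $N$, and put $T=\tau_g$ and $z_n=g^nz$. We identify $G_\infty$, $V$ and $V^*$ with $\R$ so that $\pi g=1$. By \eqref{Fp} there is a Lipschitz function $F$ with $F(gx)=F(x)+1$ and $F(z)=0$. By cocompactness there is $C_2$ such that
\begin{equation}\label{section}
|F(x)-n|\le1\quad\Longrightarrow\quad d(x,z_n)\le C_2 .
\end{equation}
For $w:M\to\R$ we write $w[n]=w(z_n)$ and $\Delta_Lw(n)=(w[n+L]-w[n])/L$.

\begin{defin}
A Lipschitz function $w:M\to\R$ has \emph{mean slope} $\theta$ if
\[
\lim_{L\to\infty}\ \limsup_{n\to\infty}\ \frac1n\sum_{|j|\le n}|\Delta_Lw(j)-\theta|=0 .
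\]
We denote by $\Sigma^-_\lambda(H)$ the closure of the set of mean slopes of $\lambda$-subsolutions on $M$. The set $\Sigma^+_\lambda(H)$ is defined in the same way from Lipschitz $\lambda$-supersolutions.
\end{defin}

We have $\sum_{n\le j<n'}\Delta_Lw(j)=w[n']-w[n]+O(L)$. Hence a function of mean slope $\theta$ satisfies $w[n]=\theta n+o(|n|)$, and $\e w$ converges to $\xi\mapsto\theta\xi$. Replacing $g$ by $g^{-1}$ changes the sign of all slopes.

Given $\e_k\to0$, we call a sequence of integer intervals $[a_k,b_k]$ \emph{macroscopic} if $\e_ka_k$ and $\e_kb_k$ have distinct finite limits.

\begin{lem}\label{sigma}
There are closed sets $\Sigma_\lambda^\pm\subset\R$, for $\lambda\in\Q$, and a Borel set $\Omega_0$ of full measure such that:
\begin{enumerate}
\item $\Sigma_\lambda^\pm(H)=\Sigma_\lambda^\pm$ for all $H\in\Omega_0$;
\item for $H\in\Omega_0$ and macroscopic intervals, the empirical measures of $(T^nH)_{a_k\le n<b_k}$ converge weakly to $\Pb$;
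\item $\Sigma^-_\lambda\cap\Sigma^+_\mu=\emptyset$ when $\lambda<\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be an open interval. The set of $H$ for which $\Sigma^\pm_\lambda(H)$ meets $I$ is the projection of a Borel set of triples $(H,w,\theta)\in\Hc\times C(M)\times I$. It is thus analytic, hence measurable. It is also invariant, so it has probability $0$ or $1$. A closed set is determined by the rational open intervals that it meets, and (i) follows.

For (ii), apply Birkhoff's theorem for $T$ and $T^{-1}$ to a countable family of bounded continuous functions that determines weak convergence. A sum over $[a_k,b_k)$ is a sum or a difference of two Birkhoff sums.

Suppose (iii) fails, and take $H\in\Omega_0$. There are then a $\lambda$-subsolution $w$ and a $\mu$-supersolution $w'$ whose mean slopes are as close as we wish. If they are close enough, $w-w'-\eta d(z,\cdot)$ tends to $-\infty$ at infinity. It therefore has a maximum, contrary to Lemma~\ref{static}.
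\end{proof}

The next lemma produces points of $\Sigma^\pm_\lambda$ from functions that are only given along a sequence of scales.

\begin{lem}\label{average}
Let $H\in\Omega_0$ and $\lambda\in\Q$, and let $[a_k,b_k]$ be macroscopic. Let $w_k:M\to\R$ be $K$-Lipschitz functions which are $\lambda$-subsolutions in $B(z_n,R_k)$ for all $n\in[a_k,b_k]$, where $R_k\to\infty$. Assume that
\[
\frac{w_k[b_k]-w_k[a_k]}{b_k-a_k}\longrightarrow\bar\theta .
\]
Then $\Sigma_\lambda^-\neq\emptyset$. Assume moreover that $w^*$ has mean slope $\theta^*$ and that, for some constant $C$, the functions $f_k=w_k-w^*$ satisfy
\begin{equation}\label{mono}
f_k[n]\le f_k[n']+C\qquad(a_k\le n\le n'\le b_k).
\end{equation}
Then $\Sigma^-_\lambda$ meets $[\theta^*,\bar\theta]$. If instead $-f_k$ satisfies \eqref{mono}, then $\Sigma^-_\lambda$ meets $[\bar\theta,\theta^*]$. The same statements hold for supersolutions and $\Sigma^+_\lambda$.
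\end{lem}

\begin{proof}
Let $\mathcal L$ be the compact space of $K$-Lipschitz functions on $M$ vanishing at $z$. Consider the homeomorphism $\widehat T(H',w)=(TH',\,w\circ g-w[1])$ of $\Hc\times\mathcal L$. Let $\nu_k$ be the empirical measure of the points $\widehat T^n(H,w_k-w_k[0])$, $a_k\le n<b_k$. The first marginals converge to $\Pb$, so the sequence is tight. Any limit point $\nu$ is $\widehat T$-invariant and has first marginal $\Pb$.

For each $R$, the pairs $(H',w)$ such that $w$ is a $\lambda$-subsolution for $H'$ in $B(z,R)$ form a closed set. This set has full $\nu_k$-measure for large $k$. Hence $\nu$-almost surely $H'\in\Omega_0$ and $w$ is a $\lambda$-subsolution for $H'$ on $M$.

Let $\mathcal I$ be the invariant $\sigma$-algebra of $\widehat T$. By Birkhoff's theorem, $\Delta_Lw(0)$ converges $\nu$-almost surely to the invariant function $\theta=\mathbb E_\nu(w[1]\mid\mathcal I)$. By the same theorem,
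\[
\lim_{n\to\infty}\frac1{2n}\sum_{|j|\le n}|\Delta_Lw(j)-\theta|=\mathbb E_\nu\big(|\Delta_Lw(0)-\theta|\ \big|\ \mathcal I\big).
\]
By dominated convergence, the right-hand side tends to $0$ almost surely as $L\to\infty$. So $w$ has mean slope $\theta$, and $\theta\in\Sigma_\lambda^-$, $\nu$-almost surely. Telescoping gives $\int\theta\,d\nu=\int w[1]\,d\nu=\bar\theta$.

Now assume \eqref{mono}. For $a_k\le n\le b_k-L$ we have
\[
\big(\theta^*-\Delta_Lw_k(n)\big)^+\le|\Delta_Lw^*(n)-\theta^*|+C/L .
\]
We average over $n$ and let $k\to\infty$. Since the intervals are macroscopic, there is $C'$ independent of $L$ with
\[
\int\big(\theta^*-\Delta_Lw(0)\big)^+d\nu\le C'\limsup_{n\to\infty}\frac1n\sum_{|j|\le n}|\Delta_Lw^*(j)-\theta^*|+\frac CL .
\]
Letting $L\to\infty$ gives $\theta\ge\theta^*$ almost surely. Also $\theta\le\bar\theta$ with positive probability, so $\Sigma^-_\lambda$ meets $[\theta^*,\bar\theta]$. For $-f_k$ one reverses these inequalities. We used only the stability of subsolutions, so the argument applies equally to supersolutions.
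\end{proof}

\begin{prop}\label{between}
Let $H\in\Omega_0$, and let $\lambda<\mu$ be rational.
\begin{enumerate}
\item If $p$ is a $\lambda$-subslope of $H$, then $\Sigma^-_\lambda$ is nonempty and meets every closed segment joining $p$ to a point of $\Sigma_\mu^+$.
\item If $p$ is a $\mu$-superslope of $H$, then $\Sigma^+_\mu$ meets every closed segment joining $p$ to a point of $\Sigma_\lambda^-$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Take a witness $(\e_k,y_k,w_k)$, with $y_k\cv\xi$ and $\e_kw_k\cv w$. For small $s>0$ put
\[
a_k'=\lfloor(\xi-s)/\e_k\rfloor,\qquad a_k=\lfloor\xi/\e_k\rfloor,\qquad b_k=\lfloor(\xi+s)/\e_k\rfloor .
\]
By \eqref{section}, the slab $\{a'_k\le F\le b_k\}$ is compact and lies in $B(y_k,r/(2\e_k))$ for large $k$. So Lemma~\ref{average} applies, with
\[
\bar\theta=\frac{w(\xi+s)-w(\xi)}s\le p+o(1)\qquad(s\to0).
\]
In particular $\Sigma^-_\lambda\neq\emptyset$.

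Since $\Sigma_\lambda^-$ is closed, it suffices to treat the segment from $p$ to the mean slope $\theta^*$ of a Lipschitz $\mu$-supersolution $w^*$ for $H$. Lemma~\ref{same}, with $w_k'=w^*$, shows that $\theta^*\neq p$. Replacing $g$ by $g^{-1}$ from the start if necessary, we assume $\theta^*<p$.

By Lemma~\ref{static}, $f_k=w_k-w^*$ has no local maximum in the slab. So its maximum over $\{a_k'\le F\le n'\}$ is attained where $F=a_k'$ or $F=n'$. By \eqref{section} there is $C$, independent of $k$, with
\begin{equation}\label{three}
f_k[n]\le\max\{f_k[a_k'],f_k[n']\}+C\qquad(a_k'\le n\le n'\le b_k).
\end{equation}
On the other hand, for small $s$, \eqref{touch} gives
\[
\e_k\big(f_k[a_k]-f_k[a_k']\big)\longrightarrow w(\xi)-w(\xi-s)-\theta^*s\ge(p-\theta^*)s-o(s)>0 .
\]
Thus $f_k[a_k]>f_k[a_k']+2C$ for large $k$. Applying \eqref{three} to the pair $(a_k,n)$, we get
\[
f_k[n]\ge f_k[a_k]-C>f_k[a_k']+C\qquad(a_k\le n\le b_k).
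\]
For such $n$, the maximum in \eqref{three} must therefore be $f_k[n']$. This is \eqref{mono}. By Lemma~\ref{average}, $\Sigma_\lambda^-$ meets $[\theta^*,\bar\theta]$. Letting $s\to0$, we find that it meets $[\theta^*,p]$.

(ii) Now the $w_k$ are $\mu$-supersolutions and $w^*$ is a $\lambda$-subsolution. We arrange that $\theta^*>p$. The function $-f_k=w^*-w_k$ has no local maximum in the slab. Its rescaled increment from $a_k'$ to $a_k$ has a limit which is at least $(\theta^*-p)s-o(s)>0$. As above, $-f_k$ satisfies \eqref{mono}. Hence $\Sigma_\mu^+$ meets $[\bar\theta,\theta^*]$, where now $\bar\theta\ge p-o(1)$, and we let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sepZ}]
Suppose that $p$ is a $\lambda$-subslope of $H\in\Omega_0$ and a $\mu$-superslope of $H'\in\Omega_0$, with $\lambda<\mu$. Increasing $\lambda$ and decreasing $\mu$, we may assume that both are rational. Let $\theta$ be a point nearest to $p$ in the nonempty closed set $\Sigma_\lambda^-\cup\Sigma_\mu^+$. It lies in one of the two sets. By Proposition~\ref{between}, the other set meets the segment from $p$ to $\theta$. By the choice of $\theta$ it can do so only at $\theta$. This contradicts Lemma~\ref{sigma}(iii).
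\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

\subsection{Convergence}

\begin{prop}\label{crit}
Let $G$ be virtually nilpotent and let $\Omega_0$ be separated, with effective Hamiltonian $\Hb$. Then the convergence asserted in part~I holds for every $H\in\Omega_0$, with $\Hb_\omega=\Hb$.
\end{prop}

\begin{proof}
Fix a sequence $\e_k\to0$.

\emph{Step 1: Lipschitz data.} Let $u_k$ solve \eqref{HJe} for $\e=\e_k$, with data that are $K$-Lipschitz for $\e_kd$ and bounded at $z$. By Proposition~\ref{wp}, the $u_k$ are equi-Lipschitz for $\e_kd$ and in time. So along a subsequence $u_k\cv v$, with $v$ Lipschitz. We show that $v$ solves the equation in \eqref{HJ}.

Let a smooth $\varphi$ touch $v$ from above at $(\xi,t_0)$, with $t_0>0$. Put $a=\partial_t\varphi(\xi,t_0)$ and $p=\nabla\varphi(\xi,t_0)$. By Taylor's formula there are $A>0$ and a smooth $\varphi_1$, with $\varphi_1(\xi)=v(\xi,t_0)$ and $\nabla\varphi_1(\xi)=p$, such that near $(\xi,t_0)$
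\begin{equation}\label{taylor}
v(\zeta,t)-\beta(t)\le\varphi_1(\zeta)-(t-t_0)^2,\qquad\text{where }\beta(t)=a(t-t_0)+A(t-t_0)^2 .
\end{equation}
For small $\rho>0$ define
\[
w_k(x)=\e_k^{-1}\max_{|t-t_0|\le\rho}\{u_k(x,t)-\beta(t)\}.
\]
These functions are equi-Lipschitz, and $\e_kw_k\cv w=\max_{|t-t_0|\le\rho}\{v(\cdot,t)-\beta(t)\}$. By \eqref{taylor}, $\varphi_1$ touches $w$ from above at $\xi$, so \eqref{touch} holds.

Take $y_k\cv\xi$. By \eqref{taylor} and the Lipschitz bound, there is $r>0$ such that, for large $k$ and $x\in B(y_k,r/\e_k)$, the maximum defining $w_k(x)$ is attained at an interior time $t$. If $\psi$ touches $w_k$ from above at such an $x$, then $\e_k\psi+\beta$ touches $u_k$ from above at $(x,t)$. Hence
\[
H(x,\dd\psi)\le-\beta'(t)\le-a+2A\rho .
\]
So $p$ is a $(-a+2A\rho)$-subslope. Letting $\rho\to0$ gives $a+\Hb(p)\le0$.

If $\varphi$ touches $v$ from below, we use minima and replace $A$ by $-A$. Then $p$ is a $(-a-2A\rho)$-superslope, and separation gives $a+\Hb(p)\ge0$.

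\emph{Step 2: general data.} Since $M$ is a length space, for each $j\ge1$ there is $L_j$ with $|u_0^\e(x)-u_0^\e(y)|\le1/j+L_j\e d(x,y)$ for all $\e,x,y$. The function $\inf_y\{u_0^\e(y)+L_j\e d(\cdot,y)\}$ is $L_j$-Lipschitz for $\e d$ and lies within $1/j$ of $u_0^\e$. The corresponding solution $u_\e^j$ lies within $1/j$ of $u_\e$.

By Step 1, along a diagonal subsequence each $u^j_{\e_k}$ converges to a Lipschitz solution $v^j$. The $v^j$ are uniformly Cauchy. Their limit $v$ is a uniformly continuous solution of \eqref{HJ}, and $u_{\e_k}\cv v$. By Lemma~\ref{compG}, every uniformly continuous solution of \eqref{HJ} lies within $1/j$ of $v^j$, so it equals $v$. The limit is thus independent of the subsequence, and the whole family converges.
\end{proof}

\begin{proof}[Proof of part I]
An $N$-invariant event of positive probability has at most $[G:N]$ translates under $G$. They are $N$-invariant, and their union has full measure. Hence, up to null sets, $\Hc$ splits into finitely many pieces on which $N$ is ergodic, and $G$ permutes these pieces transitively. On each piece, Theorem~\ref{sepQC} or Theorem~\ref{sepZ} gives a separated set of full conditional measure. Proposition~\ref{crit} then gives convergence. Continuity, coercivity and superlinearity follow from Lemma~\ref{Hcont}, and quasiconvexity from Theorem~\ref{sepQC}.

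Let $U_p$ solve \eqref{HJe} with $\e=1$ and datum $F_p$. The solution of \eqref{HJ} with datum $p\circ\pi$ is $p\circ\pi-t\Hb_\omega(p)$. Therefore
\begin{equation}\label{formula}
\Hb_\omega(p)=-\lim_{t\to\infty}\frac{U_p(z,t)}t .
\end{equation}
If $H$ is convex and $0\le\alpha\le1$, then $\alpha U_p+(1-\alpha)U_q$ is a subsolution, so it lies below $U_{\alpha p+(1-\alpha)q}$. By \eqref{formula}, $\Hb_\omega$ is convex.

For $g\in G$, the function $U_p(gx,t)$ solves the equation in the environment $\tau_g\omega$. Its datum $F_p\circ g$ differs from $F_{p^g}$ by an $N$-invariant, hence bounded, function. So \eqref{formula} gives $\Hb_{\tau_g\omega}(p^g)=\Hb_\omega(p)$, and the $\Hb_\omega$ form one orbit. If $N$ is ergodic, there is only one piece. If $G$ is nilpotent, the identity $(p^g-p)(h)=p(ghg^{-1}h^{-1})$ shows that $p\mapsto p^g$ is unipotent. This map has finite order, so it is the identity and the orbit is a single function.
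\end{proof}

In the rest of this section $U$ is the solution of \eqref{HJe} with $\e=1$ and zero datum. Since $u_\e(z,1)=\e U(z,1/\e)$, we must prevent $U(z,t)/t$ from converging as $t\to\infty$.

\subsection{Failure for Groups that Are Not Virtually Nilpotent}\label{s:cex1}

We construct a stationary Lipschitz function which is not sublinear at infinity. Let $\mathsf V(r)=\#\{g\in G:d(z,gz)\le r\}$. If $\mathsf V(2r)/\mathsf V(r)$ were bounded, $G$ would have polynomial growth, and it would be virtually nilpotent by Gromov's theorem~\cite{Gr}. So there are radii $r_k\ge1$, for $k\ge1$, with
\[
r_{k+1}\ge(k+1)r_k,\qquad \mathsf V(2r_k)\ge4^k\,\mathsf V(r_k).
\]
Let $(R_g)_{g\in G}$ be independent random variables, equal to $r_k/2$ with probability $2^{-k}/\mathsf V(r_k)$ for each $k$, and to $0$ otherwise. The shift $(\tau_gR)_h=R_{gh}$ is ergodic. Define the stationary function
\[
W(x)=\sup_{g\in G}\big(R_g-d(x,gz)\big)^+ .
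\]
The probability that $R_g=r_k/2$ for some $g$ with $d(z,gz)\le r_k$ is at most $2^{-k}$. The probability that $R_g=r_k/2$ for no $g$ with $d(z,gz)\le2r_k$ is at most $\exp(-2^k)$. By the Borel--Cantelli lemma, almost surely, for all large $k$,
\begin{equation}\label{cones}
\max_{\overline B(z,r_k/2)}W\le\frac{r_{k-1}}2,\qquad\max_{\overline B(z,2r_k)}W\ge\frac{r_k}2 .
\end{equation}
In particular $W$ is finite and $1$-Lipschitz on an invariant event of full measure. Off that event we set $W=0$.

Let $f(x)=\sum_{g\in G}\chi(g^{-1}x)W(gz)$, where $\chi$ is the function of Section~\ref{s:setting} for the group $G$ itself. Then $f$ is smooth and stationary. Both $f-W$ and
\[
\dd f_x=\sum_{g\in G}\big(W(gz)-W(x)\big)\,\dd(\chi\circ g^{-1})_x
\]
are bounded by a deterministic constant. So $H=\frac12|p-\dd f|^2$ satisfies (H1)--(H4).

The function $U-f$ solves $\partial_tu+\frac12|\dd u|^2=0$ with datum $-f$. By the Hopf--Lax formula, which holds on complete manifolds~\cite{Fa},
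\[
U(z,t)=-\sup_{y\in M}\Big\{W(y)-\frac{d(z,y)^2}{2t}\Big\}+O(1).
\]
The supremum is nonnegative. Since $W$ is $1$-Lipschitz, only points with $d(z,y)\le2t$ matter. By \eqref{cones}, the supremum is at most $r_{k-1}/2=o(t)$ for $t=r_k/4$, and at least $r_k/4=t/32$ for $t=8r_k$. Hence, almost surely,
\[
\limsup_{t\to\infty}\frac{U(z,t)}t=0,\qquad\liminf_{t\to\infty}\frac{U(z,t)}t\le-\frac1{32}.
\]
This proves part II when $G$ is not virtually nilpotent.\qed

\subsection{Failure without Convexity}\label{s:cex2}

It remains to treat virtually nilpotent groups with $\dim V\ge2$.

\emph{Step 1: two coordinates.} Minimize $d(x,gx)$ over $x\in M$ and $g\in N$ with $\pi g\ne0$. By conjugation we may confine $x$ to a compact set. So the minimum $L>0$ is attained, at some pair $(x_0,g_0)$. Extend a unit speed minimizing geodesic from $x_0$ to $g_0x_0$ by the rule $\gamma(s+L)=g_0\gamma(s)$. Every arc of $\gamma$ of length $L$ is minimizing, so $\gamma$ is a smooth geodesic.

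Suppose $\gamma(s')=h\gamma(s)$ with $h\in N$ and $0<s'-s<L$. Then each of $h$ and $g_0h^{-1}$ moves some point by less than $L$. Both therefore lie in $\ker\pi$, contrary to $\pi g_0\ne0$. Thus $\gamma$ projects to an embedded circle of length $L$ in the closed manifold $M/N$.

Since $\pi(N)$ is a lattice of rank at least two, there is a surjective homomorphism $\phi:N\to\Z^2$ with $\phi(g_0)=(0,\kappa L)$ for some $\kappa>0$. By \eqref{Fp} there is a smooth $\Phi=(\Phi_1,\Phi_2):M\to\R^2$ with $\Phi(gx)=\Phi(x)+\phi(g)$ for $g\in N$. The map $s\mapsto(0,\kappa s)-\Phi(\gamma(s))$ is $L$-periodic, so it extends smoothly from the embedded circle to $M/N$. After adding this extension to $\Phi$, we have
\[
\Phi(\gamma(s))=(0,\kappa s).
\]
Fix $a\ge\kappa$ bounding $|\dd\Phi_1|$ and $|\dd\Phi_2|$, and fix $h\in N$ with $\phi(h)=(1,0)$. Since $U$ is Lipschitz, the base point is irrelevant, and we take $z=\gamma(0)$.

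\emph{Step 2: the Hamiltonian.} Let $X_i,Y_j$, for $i,j\in\Z$, be independent and uniform on $[0,1]$. The group $N$ acts by shifting the two sequences according to $\phi$. This action is ergodic because $\phi$ is onto. Take a smooth $\varrho\ge0$ supported in $(-1,1)$ with $\sum_i\varrho(\cdot-i)=1$, and set
\begin{align*}
Z(x)&=\sum_{i,j\in\Z}\varrho(\Phi_1(x)-i)\,\varrho(\Phi_2(x)-j)\,\mathbf 1_{\{X_i>Y_j\}},\\
H(x,p)&=(1-Z(x))\,(|p|-a)^++Z(x)\min\{|p-\dd\Phi_2|,\,|p+\dd\Phi_2|\}.
\end{align*}
This Hamiltonian is $N$-stationary and $1$-Lipschitz in $p$, and $(|p|-a)^+\le H\le|p|+a$. By comparison, $-at\le U\le0$.

\emph{Step 3: two barriers.} Put $\eta=\min\{1,\kappa/8\}$. For a large time $t$ let $B=B(z,at/\eta)$ and $n=\lceil a^2t/\eta\rceil$, so that $\Phi(B)\subset[-n,n]^2$. Consider the largest of the variables $X_i,Y_j$ with $|i|,|j|\le n$.

Suppose first that it is $Y_j$. Then $Z=0$ on $B\cap\{\Phi_2=j\}$, and $f=-|\Phi_2-j|$ is a $0$-subsolution in $B$. Indeed, off this level set $\dd f=\pm\dd\Phi_2$, where $H$ vanishes. On the level set all superdifferentials of $f$ have norm at most $a$. We apply Lemma~\ref{parab} to $f$ and $U$ on $B\times[0,t]$, with $\psi=\eta d(z,\cdot)$. On the parabolic boundary $f-U-\psi\le0$. Therefore
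\begin{equation}\label{ridge}
U(z,t)\ge-|j|-\eta t .
\end{equation}

Suppose next that the largest variable is $X_i$. The closed set $\Gamma=h^i\gamma(\R)$ lies in $\{\Phi_1=i\}$, so $Z=1$ on $B\cap\Gamma$. We claim that $f=(a+\kappa)\,d(\cdot,\Gamma)$ is a $\kappa$-supersolution in $B$. Off $\Gamma$, a subdifferential $p$ of $f$ has $|p|\ge a+\kappa$, so $H\ge\kappa$. On $\Gamma$, a subdifferential vanishes on the unit tangent vector, while $\dd\Phi_2$ takes the value $\kappa$ on it. So $|p\pm\dd\Phi_2|\ge\kappa$, and the claim follows. We apply Lemma~\ref{parab} to $U$ and $(x,t')\mapsto f(x)-\kappa t'$, with the same $\psi$. Since $U\le0\le f$ and $\kappa\le a$, the boundary values are again nonpositive. Therefore
\begin{equation}\label{valley}
U(z,t)\le(a+\kappa)\,|i|\,d(z,hz)-\kappa t+\eta t .
\end{equation}

\emph{Step 4: conclusion.} Each of the $2(2n+1)$ variables is equally likely to be the largest, and $n=O(t)$. By \eqref{ridge} and \eqref{valley}, the events
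\[
\{U(z,t)\ge-\kappa t/4\}\qquad\text{and}\qquad\{U(z,t)\le-3\kappa t/4\}
\]
have probabilities bounded below as $t\to\infty$. So each occurs for infinitely many integers $t$ with positive probability. The upper and lower limits of $U(z,t)/t$ are $G$-invariant functions of $H\in\Hc$, because $U$ is Lipschitz. By ergodicity of $N$, almost surely
\[
\liminf_{t\to\infty}\frac{U(z,t)}t\le-\frac{3\kappa}4<-\frac\kappa4\le\limsup_{t\to\infty}\frac{U(z,t)}t .
\]
Finally, let $\Pb_1$ be the law of $H$ on $\Hc$, and let $\Pb$ be the average of the measures $(\tau_g)_*\Pb_1$ over $g\in G/N$. This measure is $G$-invariant, and it agrees with $\Pb_1$ on $G$-invariant events. Hence it is ergodic, and the last display holds $\Pb$-almost surely. The proof of the Main Theorem is complete.\qed

\appendix

\section{Examples}\label{s:ex}

\noindent\textbf{1. (Cylinders)} Let $M=\R\times Y$ with $Y$ closed, or more generally let $M$ be an infinite cyclic cover of a closed manifold, and let $G=\Z$. Every Hamiltonian satisfying (H1)--(H4) homogenizes to a deterministic equation on $\R$.

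\medskip\noindent\textbf{2. (Heisenberg covers)} Let $G$ be the integer Heisenberg group and let $H$ be quasiconvex. The limit equation is deterministic, and in suitable coordinates on $\R^3$ it reads
\[
\partial_tv+\Hb\big(\partial_1v-\tfrac12\xi_2\partial_3v,\ \partial_2v+\tfrac12\xi_1\partial_3v\big)=0 .
\]

\noindent\textbf{3. (A random limit)} Let the infinite dihedral group act on $\R$. Let it act on $\Omega=\{\pm1\}$ so that reflections exchange the two points. Then $H=(p-\omega)^2$ is stationary and ergodic, and $\Hb_\omega(p)=(p-\omega)^2$.

\medskip\noindent\textbf{4. (The hyperbolic plane)} Let $G$ be the fundamental group of a closed hyperbolic surface, acting on the universal cover. For a $G$-invariant Hamiltonian, the solution $U$ with zero datum descends to the surface, and the convergence of $U(z,t)/t$ is classical. By part II this convergence fails for a smooth, strictly convex, stationary ergodic Hamiltonian. So the obstruction is not visible in the periodic case.

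\section{Auxiliary Results}

The results below are standard in substance. We include proofs because $H$ is not assumed to be uniformly continuous in $x$. We use that, for $\eta'>\eta$, every $\eta$-Lipschitz function on $M$ is a uniform limit of smooth $\eta'$-Lipschitz functions~\cite{AFLR}.

\begin{lem}\label{static}
For $\lambda<\mu$ there is $\eta=\eta(\lambda,\mu)\in(0,1]$ with the following property. Let $H\in\Hc$, let $w$ be a $\lambda$-subsolution in an open set $O$, and let $\psi:M\to\R$ be $\eta$-Lipschitz. Then $w+\psi$ is a $\frac{\lambda+\mu}2$-subsolution in $O$. If $w'$ is a $\mu$-supersolution in $O$, then $w+\psi-w'$ has no local maximum in $O$.
\end{lem}

\begin{proof}
Choose $\eta\le1$ with $\sigma_{K_\lambda+2}(2\eta)\le(\mu-\lambda)/2$. The first claim follows from (H3) when $\psi$ is smooth and $2\eta$-Lipschitz, and in general by stability.

At a local maximum $x$ of $w+\psi-w'$, we double the variables in a chart. The test covectors stay bounded because $w+\psi$ is locally Lipschitz. In the limit we obtain $p$ with $H(x,p)\le\frac{\lambda+\mu}2$ and $H(x,p)\ge\mu$, which is impossible.
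\end{proof}

\begin{lem}\label{parab}
Let $O\subset M$ be bounded and open. Let $u,u'\in C(\overline O\times[0,T])$ be a subsolution and a supersolution of $\partial_tu+H(x,\dd u)=0$ in $O\times(0,T)$, one of which is $K$-Lipschitz in $x$. If $\psi:M\to\R$ is $\eta$-Lipschitz with $\eta\le1$, then $u-u'-\psi-t\sigma_{K+2}(\eta)$ attains its maximum on the parabolic boundary.
\end{lem}

\begin{proof}
Let $\psi'$ be smooth and $\eta'$-Lipschitz, with $\eta<\eta'\le2$. Put $\varphi=\psi'+t\sigma_{K+2}(\eta')+\alpha/(T-t)$, with $\alpha>0$. At an interior maximum $(x,t)$ of $u-u'-\varphi$, doubling the variables in a chart would give $p$ with
\[
|p|,\ |p+\dd\psi'|\le K+2,\qquad \partial_t\varphi+H(x,p+\dd\psi')-H(x,p)\le0 .
\]
This contradicts (H3). We conclude by letting $\alpha\to0$, $\psi'\to\psi$ and $\eta'\to\eta$.
\end{proof}

\begin{prop}\label{wp}
Let $H\in\Hc$, and consider $\partial_tu+H(x,\dd u)=0$ on $M\times(0,\infty)$.
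\begin{enumerate}
\item Let $u,u'$ be a subsolution and a supersolution, uniformly continuous on $M\times[0,\infty)$, one of which is Lipschitz. Then $u-u'\le\sup_M(u-u')(\cdot,0)$.
\item Every $K$-Lipschitz datum has a Lipschitz solution, with constant depending only on $K$, $\vartheta$ and $\Theta$.
\item Every uniformly continuous datum has a unique uniformly continuous solution. The solution map does not increase uniform distances.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If the supremum is finite, then $u-u'$ is bounded above on $M\times[0,T]$. Apply Lemma~\ref{parab} on $B(x,R)$ with $\psi=\eta d(x,\cdot)$. Let $R\to\infty$ and then $\eta\to0$.

(ii) With $C=\max\{|\vartheta(0)|,|\Theta(K)|\}$, the functions $u_0-Ct$ and $u_0+Ct$ are a subsolution and a supersolution. By Perron's method~\cite{I} there is a largest upper semicontinuous subsolution $u$ between them, and its lower semicontinuous envelope is a supersolution. Put
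\[
\widehat u(x,t)=\max_{0\le s\le t}\{u(x,s)-C(t-s)\}.
\]
This function is upper semicontinuous and lies between $u$ and $u_0+Ct$. It is also a subsolution. Indeed, let $\varphi$ touch it from above at $(x,t)$, and let $s$ be a maximizer. If $s=0$, then $\varphi$ touches $u_0-Ct$ from above. If $s>0$, a translate of $\varphi$ touches $u$ from above at $(x,s)$.

Hence $\widehat u=u$, so $u+Ct$ is nondecreasing in $t$. Every superdifferential $(p,a)$ of $u$ therefore satisfies $-C\le a\le-\vartheta(0)$ and $H(x,p)\le C$. So $u$ is Lipschitz, and it is a solution.

(iii) Approximate the datum uniformly by Lipschitz functions, and use (i) and (ii).
\end{proof}

\begin{lem}\label{compG}
Let $\Hb:V^*\to\R$ be continuous. Then Proposition~\ref{wp}(i) also holds for the equation $\partial_tu+\Hb(\nabla u)=0$ on $(G_\infty,d_\infty)$.
\end{lem}

\begin{proof}
Fix a Euclidean norm on $\mathfrak n$, and let $\xi_i$ be the component of $\xi$ in $V_i$. With $n=2\,l!$, the function $\psi(\xi)=(1+\sum_i|\xi_i|^{n/i})^{1/n}$ is smooth and proper. By homogeneity, $\nabla\psi$ is bounded. We may assume that the initial supremum is finite. Then, for $\alpha,\eta>0$, the function $u-u'-\eta\psi-\alpha/(T-t)$ attains its maximum on $G_\infty\times[0,T)$.

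Suppose this happens at a positive time. We double the variables locally, with the penalty $k|\xi*\zeta^{-1}|^2+k|t-t'|^2$. For $h\in V$ we have
\[
(\xi*sh)*\zeta^{-1}=\xi*(\zeta*(-sh))^{-1},
\]
so the horizontal differentials of the penalty in $\xi$ and in $\zeta$ are opposite. They are bounded, uniformly in $k$ and in $\eta\le1$, because one of $u,u'$ is Lipschitz. As $k\to\infty$ we obtain $p$, in a bounded set independent of $\eta$, with
\[
\alpha T^{-2}+\Hb(p+\eta\nabla\psi)-\Hb(p)\le0 .
\]
This is impossible for small $\eta$. So the maximum is attained at $t=0$. We let $\eta\to0$ and then $\alpha\to0$.
\end{proof}

\end{document}
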